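\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\db}{\bar{\partial}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Holomorphic structures induced by quaternionic connections:
short proofs of a classification and a vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

{\bf Abstract:} L.~David classified the holomorphic structures of the
tangent vertical bundle $\Theta$ of the twistor space of a quaternionic
manifold of dimension $4n\geq 8$, and proved a vanishing theorem for
their holomorphic sections. We give short proofs of both results. The
classification follows from the identity $d^{2}=0$, applied to one
form of type $(2n+1,0)$, and from Liouville's theorem on the twistor
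lines. The vanishing theorem follows from one application of Stokes'
theorem, which treats all positive powers of $\Theta$ and all
quaternionic connections at once.\\

{\bf Key words and phrases:} quaternionic connections, twistor spaces,
holomorphic line bundles, Penrose operators.

{\bf Mathematical Subject Classification:} 53C26, 53C28, 53C15.

\section{Introduction}

Let $(M,Q)$ be a quaternionic manifold of dimension $4n\geq 8$, with
twistor fibration $\pi :Z\to M$. The tangent spaces to the fibers form
a complex line bundle $\Theta$, on which every quaternionic connection
$D$ induces a Cauchy-Riemann operator $\db^{D}$. The main theorem of
\cite{david} (Theorem 3 there) describes all holomorphic structures of
$\Theta$ by means of self-dual quaternionic connections and $1$-forms
with $Q$-hermitian differential. It extends a theorem of Gauduchon
\cite{paul} in dimension four. The proof in \cite{david} computes the
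curvature of $\Theta$ from the Weyl and Ricci decomposition of
quaternionic curvature tensors \cite{alek}, and refers to \cite{paul}
for the classification itself.

In Section \ref{sclass} we give a complete proof (see Theorem
\ref{main}) which needs no curvature decomposition and no Chern
connections. We differentiate a local trivialization of the canonical
bundle of $Z$ twice, and read off $(\db^{D})^{2}$ (see Proposition
\ref{square}). The rest is complex analysis on the Riemann sphere (see
Lemma \ref{fiber}). Both steps have known sources. The relation
between $\Theta^{n+1}$, the canonical bundle of $Z$ and densities on
$M$ belongs to the theory of \cite{salamon} and \cite{pps}, and an
integrability criterion akin to Proposition \ref{square} holds on the
Swann bundle \cite{pps}, \cite{ch}. Lemma \ref{fiber} is the rank one
case of the argument behind the Ward correspondence \cite{ahs},
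\cite{mcs}. We prove directly what we need of these theories.

The remaining sections treat the second result of \cite{david}, a
vanishing theorem on compact quaternionic-K\"{a}hler manifolds of
non-positive scalar curvature. Its proof there uses the eigenvalues of
a conformal weight operator, a Weitzenb\"{o}ck formula and unique
continuation, with a separate computation for the powers of $\Theta$.
According to \cite{david}, the statement on sections of $\Theta$ was
also obtained by Pontecorvo \cite{ponte}. After a brief derivation of
the Penrose transform in Section \ref{spenrose}, we obtain all these
statements in Section \ref{svanishing} from one integration by parts
(see Theorem \ref{vanishing}), with no closedness assumption on $D$.
Pairing the curvature of a line bundle with a positive form is the
method of \cite{paul1}, and it is used at the end of \cite{david} for a
family of metrics depending on $D$. Our simplification is to use a
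single degenerate closed form, independent of $D$, and to examine the
case of equality. The closedness of this form reflects the known fact
that these twistor spaces are balanced (see \cite{kv}, and Lemma 11 of
\cite{david}).

\section{Basic facts and notation}\label{basic}

The facts quoted in this section can be found in \cite{alek},
\cite{salamon} and Chapter 14 of \cite{besse}. All objects are smooth,
$M$ is connected, and $R^{D}_{X,Y}=[D_{X},D_{Y}]-D_{[X,Y]}$.

\subsection{Quaternionic connections}

The bundle $Q\subset\mathrm{End}(TM)$ is locally spanned by {\it
admissible bases}, i.e. triples of almost complex structures with
$J_{1}J_{2}=-J_{2}J_{1}=J_{3}$. They are orthonormal for a metric
$\langle\cdot ,\cdot\rangle$ on $Q$. A {\it quaternionic connection}
is a torsion-free connection preserving $Q$; it then preserves this
metric. If $D$ is one, the others are the connections $D+S^{\alpha}$,
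where $\alpha$ is a real $1$-form and
$$
S^{\alpha}_{X}Y=\alpha (X)Y+\alpha (Y)X-\sum_{i=1}^{3}
\left( \alpha (J_{i}X)J_{i}Y+\alpha (J_{i}Y)J_{i}X\right) .
$$
The map $Y\mapsto\alpha (Y)X-\sum_{i}\alpha (J_{i}Y)J_{i}X$ commutes
with $Q$. Thus, for $A\in Q$,
\begin{equation}\label{S}
[S^{\alpha}_{X},A]=-\sum_{i=1}^{3}\alpha (J_{i}X)[J_{i},A],\qquad
\tr S^{\alpha}_{X}=4(n+1)\alpha (X).
\end{equation}
One calls $D$ and $D+S^{\alpha}$ {\it equivalent} if $\alpha$ is exact.
A $2$-form is {\it $Q$-hermitian} if it is invariant under every complex
structure in $Q$. The connection $D$ is {\it self-dual} if the
curvature $-\tr R^{D}$ of $\Lambda^{4n}(T^{*}M)$ is $Q$-hermitian,
{\it closed} if this curvature is zero, and {\it exact} if $D$
preserves a volume form. By (\ref{S}), when $D$ is exact,
$D+S^{\alpha}$ is exact if and only if $\alpha$ is.

A metric $g$ is {\it quaternionic-K\"{a}hler} if $Q$ consists of
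$g$-skew endomorphisms and the Levi-Civita connection $D^{g}$ is
quaternionic. Then $\nu :=\mathrm{Scal}^{g}/(4n(n+2))$ is constant, and
the curvature $R^{g}$ of $D^{g}$ acts on $Q$ by
\begin{equation}\label{qk}
[R^{g}_{X,Y},A]=-\frac{\nu}{2}\sum_{i=1}^{3}g(J_{i}X,Y)[J_{i},A].
\end{equation}

\subsection{The twistor space}

\textbf{The complex structure:} The twistor space $Z$ is the unit
sphere bundle of $Q$. The vertical space at $J\in Z_{p}$ is
$\Theta_{J}=J^{\perp}\subset Q_{p}$. Define $\JJ V:=J\circ V$ on
$\Theta_{J}$, and let $\JJ$ be the lift of $J$ on the horizontal space
of a quaternionic connection $D$. The almost complex structure $\JJ$
is integrable and independent of $D$. Multiplication by $i$ on $\Theta$
will mean $\JJ$. A form on $Z$ is {\it semi-basic} if its contraction
with any vertical vector is zero.\\

\textbf{A moving frame:} We also write $J$ for the tautological section
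of $\pi^{*}Q$. Choose a local unit section $K$ of $\Theta$ and put
$L:=JK$, so that $\{ J,K,L\}$ is an admissible basis of $\pi^{*}Q$. The
connection $\tilde{D}:=\pi^{*}D$ defines real $1$-forms
$\tau_{1},\tau_{2},\omega$ by
\begin{equation}\label{frame}
\tilde{D}J=\tau_{1}K+\tau_{2}L,\quad
\tilde{D}K=-\tau_{1}J+\omega L,\quad
\tilde{D}L=-\tau_{2}J-\omega K.
\end{equation}
Since $\tilde{D}J$ is the vertical projection, the form
$\tau :=\tau_{1}+i\tau_{2}$ has type $(1,0)$ and its real kernel is the
horizontal space. Differentiating (\ref{frame}), with
$R:=\pi^{*}R^{D}$, gives
\begin{align}
d\tau +i\omega\wedge\tau &=\langle [R,J],K\rangle
+i\langle [R,J],L\rangle ,\label{dtau}\\
d\omega +\tau_{1}\wedge\tau_{2}&=\langle [R,K],L\rangle .\label{domega}
\end{align}
Finally, $\theta :=\pi_{*}$ is a $1$-form on $Z$ with values in
$\pi^{*}TM$. It satisfies $\theta\circ\JJ =J\circ\theta$ and, as $D$ is
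torsion-free, $d^{\tilde{D}}\theta =0$.\\

\textbf{Operators on $\Theta$:} The orthogonal projection
$\Pi :\pi^{*}Q\to\Theta$ defines the connection
$\nabla^{D}:=\Pi\circ\tilde{D}$. By (\ref{frame}) it is complex linear
and hermitian, with $\nabla^{D}K=i\omega K$. Its $(0,1)$-part is
denoted by $\db^{D}$, and we keep these symbols for the induced
operators on $\Theta^{k}$. For a real $1$-form $\beta$ on $M$, set
$$
\db^{D,\beta}:=\db^{D}+i(\pi^{*}\beta )^{0,1}.
$$
On a vector at $J$ which projects to $X$, the added term is
$\frac{1}{2}(i\beta (X)-\beta (JX))$, so this is the operator
$\db^{D,\beta}$ of \cite{david}. By (\ref{S}), passing from $D$ to
$D+S^{\alpha}$ replaces
\begin{equation}\label{change}
\omega\quad\text{by}\quad\omega -2(\pi^{*}\alpha )\circ\JJ .
\end{equation}
Since $\JJ =-i$ on vectors of type $(0,1)$, it follows that
\begin{equation}\label{affine}
\db^{D+S^{\alpha},\beta}=\db^{D}+\left(\pi^{*}(-2\alpha +i\beta )
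\right)^{0,1}.
\end{equation}
A {\it holomorphic structure} of $\Theta$ is an operator
$\Gamma (\Theta )\to\Omega^{0,1}(Z,\Theta )$ which obeys the Leibniz
rule and has square zero. Two such structures are {\it equivalent} if
they are conjugate by some $u:Z\to\mathbb{C}^{*}$, i.e. if they differ
by $u^{-1}\db u$.

\section{The holomorphic structures of $\Theta$}\label{sclass}

\begin{prop}\label{square}
For any quaternionic connection $D$ and any real $1$-form $\beta$,
\begin{equation}\label{sq}
(\db^{D,\beta})^{2}=\left(\pi^{*}\Big( i\,d\beta
-\frac{1}{2(n+1)}\tr R^{D}\Big)\right)^{0,2}.
\end{equation}
Consequently, $\db^{D,\beta}$ is a holomorphic structure if and only if
$D$ is self-dual and $d\beta$ is $Q$-hermitian.
\end{prop}

\begin{proof}
Put $C:=\frac{1}{2}(\omega J-\tau_{2}K+\tau_{1}L)$. By (\ref{frame}),
both $J$ and $K$ are parallel for $\tilde{D}-C$. Let $a$ be the matrix
of this connection in a local frame
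$e_{1},\dots ,e_{n},Ke_{1},\dots ,Ke_{n}$ of the complex vector bundle
$(\pi^{*}TM,J)$. It commutes with the anti-linear map $K$, so its
complex trace is real, and equals half of its real trace. As $C$ has
zero real trace,
\begin{equation}\label{trace}
2\,d(\tr a)=\pi^{*}\tr R^{D}.
\end{equation}
The components $\theta^{1},\dots ,\theta^{2n}$ of $\theta$ in this frame
have type $(1,0)$, and $d^{\tilde{D}}\theta =0$ reads
\begin{equation}\label{dtheta}
d\theta =-\Big( a+\frac{i}{2}\,\omega\Big)\wedge\theta
-\frac{i}{2}\,\tau\wedge K\theta .
\end{equation}
Consider the nowhere vanishing $(2n+1,0)$-form
$$
\Psi :=\tau\wedge\theta^{1}\wedge\dots\wedge\theta^{2n}.
$$
The form $d\tau +i\omega\wedge\tau$ is semi-basic by (\ref{dtau}), and
has no $(0,2)$-part because $\JJ$ is integrable. Each of its terms
therefore contains some $\theta^{j}$, and it contributes nothing to
$d\Psi$. Neither does the last term of (\ref{dtheta}), which contains
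$\tau$. Hence
$$
d\Psi =-\kappa\wedge\Psi ,\qquad \kappa :=\tr a+(n+1)i\omega .
$$
Now $d^{2}\Psi =0$ gives $d\kappa\wedge\Psi =0$, that is,
$(d\kappa )^{0,2}=0$. Since $(\db^{D})^{2}=(i\,d\omega )^{0,2}$,
relation (\ref{sq}) follows from (\ref{trace}).

For a complex $2$-form $\xi$ on $M$, the vanishing of
$(\pi^{*}\xi )^{0,2}$ at both $J$ and $-J$ means that $\xi$ has type
$(1,1)$ for $J$. So $(\pi^{*}\xi )^{0,2}=0$ if and only if the real and
imaginary parts of $\xi$ are $Q$-hermitian. This proves the last claim.
\end{proof}

\begin{lem}\label{fiber}
Let $\phi$ be a $(0,1)$-form on $Z$ such that $\db\phi$ is semi-basic.
Then
$$
\phi =\db f+(\pi^{*}\gamma )^{0,1}
$$
for a complex function $f$ on $Z$ and a complex $1$-form $\gamma$ on
$M$. Moreover, the map $\gamma\mapsto (\pi^{*}\gamma )^{0,1}$ is
injective.
\end{lem}

\begin{proof}
On the Riemann sphere, $\db$ is an isomorphism from smooth functions of
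mean zero onto smooth $(0,1)$-forms. Its inverse is continuous, so it
takes smooth families to smooth families. Applying it on every fiber we
get a smooth function $f$ on $Z$, and after subtracting $\db f$ we may
assume that $\phi$ is semi-basic. Its value at $J\in Z_{p}$ is then a
linear form $\phi_{J}$ on $T_{p}M\otimes\mathbb{C}$, which kills the
$i$-eigenspace of $J$.

Fix $p$ and an admissible basis of $Q_{p}$, and let $W$ be the
$(-i)$-eigenspace of $J_{1}$. For $J=\sum_{j}x_{j}J_{j}\neq -J_{1}$,
stereographic projection gives the holomorphic coordinate
$\zeta =(x_{2}+ix_{3})/(1+x_{1})$ on $Z_{p}$. Using $J_{3}w=iJ_{2}w$
for $w\in W$, one checks that the $(-i)$-eigenspace of $J$ consists of
the vectors $w+i\zeta J_{2}w$. Let $U$ be a $(0,1)$-vector projecting
to such a vector, and put
$$
h_{w}(\zeta ):=\phi_{J}(w+i\zeta J_{2}w).
$$
Since $\phi$ and $\db\phi$ are semi-basic,
$$
\frac{\partial h_{w}}{\partial\bar{\zeta}}
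=\frac{\partial\phi_{J}}{\partial\bar{\zeta}}(w+i\zeta J_{2}w)
=\db\phi\Big(\frac{\partial}{\partial\bar{\zeta}},U\Big) =0.
$$
Also $h_{w}=O(1+|\zeta |)$, because $\phi_{J}$ is bounded on $Z_{p}$.
By Liouville's theorem, $h_{w}(\zeta )=h_{w}(0)+\zeta h_{w}'(0)$.
Define a linear form $\gamma_{p}$ on
$T_{p}M\otimes\mathbb{C}=W\oplus J_{2}W$ by $\gamma_{p}(w):=h_{w}(0)$
and $\gamma_{p}(iJ_{2}w):=h_{w}'(0)$. Then $\phi_{J}$ is the
$(0,1)$-part of $\gamma_{p}$ with respect to $J$, for $J\neq -J_{1}$
and so, by continuity, for all $J\in Z_{p}$. It follows that
$\gamma_{p}=\phi_{J}+\phi_{-J}$. This formula shows that $\gamma$ is
smooth, and that it is determined by $(\pi^{*}\gamma )^{0,1}$.
\end{proof}

We can now prove the classification theorem of \cite{david}.

\begin{thm}\label{main}
If $D$ is a self-dual quaternionic connection and $\beta$ is a real
$1$-form with $d\beta$ $Q$-hermitian, then $\db^{D,\beta}$ is a
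holomorphic structure of $\Theta$. Up to equivalence, every holomorphic
structure of $\Theta$ arises in this way. The structures
$\db^{D,\beta}$ and $\db^{D',\beta'}$ are equivalent exactly when $D$
is equivalent to $D'$ and the hermitian connections $d+i\beta$ and
$d+i\beta'$ on $M\times\mathbb{C}$ are gauge equivalent.
\end{thm}

\begin{proof}
The first claim is contained in Proposition \ref{square}. Fix any
quaternionic connection $D_{0}$. A holomorphic structure has the form
$\db^{D_{0}}+\phi$, where $\phi$ is a $(0,1)$-form with
$\db\phi =-(\db^{D_{0}})^{2}$. By (\ref{sq}), $\db\phi$ is semi-basic,
so Lemma \ref{fiber} provides $f$ and $\gamma$. Write
$\gamma =-2\alpha +i\beta$ with $\alpha$ and $\beta$ real, and put
$D:=D_{0}+S^{\alpha}$. By (\ref{affine}),
$$
e^{f}\circ (\db^{D_{0}}+\phi )\circ e^{-f}
=\db^{D_{0}}+(\pi^{*}\gamma )^{0,1}=\db^{D,\beta}.
$$
This operator has square zero. By Proposition \ref{square}, $D$ is
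self-dual and $d\beta$ is $Q$-hermitian.

For the last claim, write $D'=D+S^{\alpha}$. By (\ref{affine}), the two
structures are equivalent if and only if
$$
u^{-1}\db u=\left(\pi^{*}(-2\alpha +i(\beta'-\beta ))\right)^{0,1}
$$
for some $u:Z\to\mathbb{C}^{*}$. Such a function is holomorphic on the
fibers, hence is a function on $M$. By the injectivity in Lemma
\ref{fiber}, the condition becomes
$u^{-1}du=-2\alpha +i(\beta'-\beta )$. Write $u=e^{r}v$, with $r$ real
and $v:M\to S^{1}$. The real and imaginary parts of this equation are
$-2\alpha =dr$ and $i(\beta'-\beta )=v^{-1}dv$, which are the two
stated equivalences.
\end{proof}

\section{The Penrose transform}\label{spenrose}

Under the group $GL(n,\mathbb{H})Sp(1)$, the space
$T^{*}_{p}M\otimes Q_{p}$ is the sum of two non-isomorphic irreducible
components, $E^{*}\otimes H$ and $E^{*}\otimes S^{3}(H)$ in the
notation of \cite{salamon}. The first is the copy of $T_{p}^{*}M$
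formed by the tensors
$$
B^{\xi}:=\sum_{i=1}^{3}(\xi\circ J_{i})\otimes J_{i},\qquad
\xi\in T_{p}^{*}M.
$$
The {\it Penrose operator} $P^{D}$ sends $A\in\Gamma (Q)$ to the second
component of $DA$. Let $\tilde{A}:=A-\langle A,J\rangle J$ be the
section of $\Theta$ defined by $A$; it is zero only if $A$ is. The
next statement is Proposition 5 of \cite{david}, without the assumption
that $D$ is self-dual.

\begin{prop}\label{penrose}
For any quaternionic connection $D$, we have $P^{D}A=0$ if and only if
$\db^{D}\tilde{A}=0$.
\end{prop}

\begin{proof}
If $\pi_{*}U=X$, then
$\nabla^{D}_{U}\tilde{A}=\Pi_{J}(D_{X}A)-\langle A,J\rangle\tau (U)K$,
and $\tau$ has type $(1,0)$. So $\db^{D}\tilde{A}=0$ means that, at each
$p$, $DA$ lies in the space of those $B\in T_{p}^{*}M\otimes Q_{p}$ for
which $\Pi_{J}\circ B:(T_{p}M,J)\to\Theta_{J}$ is complex linear for
all $J\in Z_{p}$. This space is invariant. It contains every $B^{\xi}$,
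because $\Pi_{J}B^{\xi}(X)=(\xi (KX)+i\xi (LX))K$ is complex linear in
$X$. It does not contain $\xi\otimes J_{2}$ for $\xi\neq 0$, whose
projection at $J_{1}$ has real rank one. Since the second component is
irreducible, the space is the first component.
\end{proof}

\section{The vanishing theorem}\label{svanishing}

In this section $(M,Q,g)$ is quaternionic-K\"{a}hler. The forms $\tau$,
$\omega$ and the horizontal spaces are always those of $D^{g}$. For a
section $B$ of $\pi^{*}Q$, let $F_{B}(U,V):=g(B\pi_{*}U,\pi_{*}V)$. Put
$$
F:=F_{J},\qquad \sigma :=\tau_{1}\wedge\tau_{2},\qquad
\Phi :=\sigma\wedge F^{2n-1},\qquad \mu :=F\wedge\Phi .
$$
These forms do not depend on $K$, and we orient $Z$ by the volume form
$\mu$. If $\{ E_{j}\}$ is the horizontal lift of a $g$-orthonormal
basis, any $2$-form $\xi$ on $Z$ satisfies
\begin{equation}\label{tr}
\xi\wedge\Phi =\frac{1}{4n}\sum_{j=1}^{4n}\xi (E_{j},\JJ E_{j})\,\mu .
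\end{equation}
Indeed, $\sigma$ kills the terms of $\xi$ containing $\tau_{1}$ or
$\tau_{2}$, and what remains is the usual trace formula in a hermitian
vector space. By (\ref{qk}), relations (\ref{dtau}) and (\ref{domega})
become
\begin{equation}\label{qkeq}
d\tau =-i\omega\wedge\tau ,\qquad d\omega =-\nu F-\sigma .
\end{equation}

\begin{lem}\label{closed}
The form $\Phi$ is closed.
\end{lem}

\begin{proof}
As $D^{g}$ is metric and torsion-free, (\ref{frame}) gives
$dF=\tau_{1}\wedge F_{K}+\tau_{2}\wedge F_{L}$. Thus
$\sigma\wedge dF=0$. The forms $F_{K}$ and $F_{L}$ have type
$(2,0)+(0,2)$ on $(T_{p}M,J)$, so $dF\wedge F^{2n-1}=0$. Finally,
$d\sigma =-\nu\,dF$ by (\ref{qkeq}). Hence both terms of $d\Phi$ are
zero.
\end{proof}

\begin{thm}\label{vanishing}
Let $(M,Q,g)$ be compact quaternionic-K\"{a}hler with
$\mathrm{Scal}^{g}\leq 0$, let $D=D^{g}+S^{\alpha}$ be any quaternionic
connection, and let $k\geq 1$. If $\db^{D}s=0$ for a non-trivial section
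$s$ of $\Theta^{k}$, then $\mathrm{Scal}^{g}=0$ and $\alpha$ is exact.
\end{thm}

\begin{proof}
By Hodge theory, $\alpha -dh$ is co-closed for some function $h$. By
(\ref{affine}), replacing $\alpha$ by $\alpha -dh$ and $s$ by
$e^{-2kh}s$ preserves the equation. So we assume $\delta\alpha =0$, and
we must show that $\nu =0$ and $\alpha =0$.

For a section $B$ of $\pi^{*}Q$, let
$\alpha_{B}(U):=\alpha (B\pi_{*}U)$. By (\ref{change}),
$\nabla^{D}K=i\omega'K$ with $\omega':=\omega -2\alpha_{J}$. By
(\ref{frame}),
\begin{equation}\label{dalpha}
d\alpha_{J}=\tau_{1}\wedge\alpha_{K}+\tau_{2}\wedge\alpha_{L}+\eta ,
\end{equation}
where $\eta$ is the semi-basic form
$\eta (X,Y)=(D^{g}_{X}\alpha )(JY)-(D^{g}_{Y}\alpha )(JX)$. Since
$\sum_{j}\eta (E_{j},\JJ E_{j})=2\delta\alpha =0$, relations (\ref{tr})
and (\ref{qkeq}) give $d\omega'\wedge\Phi =-\nu\mu$.

Locally, write $s=fK^{k}$ and $\nabla^{D}s=\psi K^{k}$. The form
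$\psi =df+ikf\omega'$ has type $(1,0)$ by hypothesis. The form
$\lambda :=\bar{f}\psi$ is globally defined, and
$$
-i\,d\lambda =i\psi\wedge\bar{\psi}+k|f|^{2}d\omega'.
$$
Wedge this with $\Phi$ and integrate. Stokes' theorem, Lemma
\ref{closed} and (\ref{tr}) yield
\begin{equation}\label{stokes}
\int_{Z}\Big(\frac{1}{2n}\sum_{j=1}^{4n}|\psi (E_{j})|^{2}
-k\nu |f|^{2}\Big)\mu =0.
\end{equation}
As $\nu\leq 0$ and $s\neq 0$, we conclude that $\nu =0$ and that $\psi$
vanishes on horizontal vectors.

In particular $|s|$ is constant along horizontal curves, so every fiber
contains a point where $s\neq 0$. Near such a point, the $(1,0)$-form
$\psi /f$ is a multiple of $\tau$:
$$
f^{-1}df+ik\omega'=c\,\tau
$$
for some function $c$. Differentiate and wedge with $\tau$. By
(\ref{qkeq}), with $\nu =0$, we have
$\tau\wedge d\tau =\tau\wedge d\omega =0$. Using (\ref{dalpha}) we are
left with
$$
0=\tau\wedge d\alpha_{J}
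=\sigma\wedge (\alpha_{L}-i\alpha_{K})+\tau\wedge\eta .
$$
Evaluating on two vertical vectors and a horizontal one gives
$\alpha_{K}=0$ at the point. Since $K$ is invertible and the fiber was
arbitrary, $\alpha =0$.
\end{proof}

The following corollary contains Theorem 9 and Corollary 10 of
\cite{david}, as well as the extension to tensor powers given there.

\begin{cor}
Let $D=D^{g}+S^{\alpha}$ be a quaternionic connection on a compact
quaternionic-K\"{a}hler manifold. Assume that $\mathrm{Scal}^{g}<0$, or
that $\mathrm{Scal}^{g}=0$ and $D$ is not exact (which holds, for
instance, if $\alpha$ is co-closed and not identically zero). Then the
kernel of $P^{D}$ is trivial, and so is the kernel of $\db^{D}$ on
$\Gamma (\Theta^{k})$ for every $k\geq 1$.
\end{cor}

\begin{proof}
Since $D^{g}$ is exact, $D$ is exact if and only if $\alpha$ is. On a
compact manifold, a $1$-form which is exact and co-closed is zero. Now
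apply Theorem \ref{vanishing} and Proposition \ref{penrose}.
\end{proof}

\end{document}
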